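\documentclass{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mch}{\mathcal H}
\newcommand{\mck}{\mathcal K}
\newcommand{\mco}{\mathcal O}
\newcommand{\Disk}{\mathbb D}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmempty}{Theorem}
\numberwithin{equation}{section}

\title[Counting resonances near thresholds]
{A short proof of the bound on resonances near thresholds for manifolds
with infinite cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using quadratic forms, of Christiansen's sharp upper
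bound on the number of resonances near a threshold for a manifold with
infinite cylindrical ends.
\end{abstract}

\maketitle

Christiansen \cite{ch} showed that an $n$-dimensional manifold with
cylindrical ends and well separated thresholds has $\mco(m^{n-1})$
resonances near its $m$th threshold. This note gives a simpler proof. We
move the problem to the compact part of the manifold and use the imaginary
part of the resulting quadratic form, at one fixed energy, as an inner
product. The problem then becomes a perturbation, of norm at most an
absolute constant, of a single self-adjoint operator. It remains only to
count the eigenvalues of that operator in a fixed interval.

\section{Introduction}

Let $X$ be a smooth Riemannian manifold of dimension $n\geq 2$ with
cylindrical ends. Thus
$$X=X_0\cup\big([0,\infty)_t\times Y\big),$$
where $X_0$ and $Y$ are compact, the two pieces meet along $\{0\}\times Y$,
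and the metric on the ends is $dt^2+g_Y$. The cross section $Y$ need not be
connected. Both $X$ and $Y$ may have a smooth boundary, on which we impose
the Dirichlet or the Neumann condition. Let $P=\Delta+V$, where
$\Delta\geq0$ is the Laplacian and $V\in L^\infty_{\comp}(X)$ is
real-valued.

The thresholds $\nu_1^2<\nu_2^2<\cdots$, $\nu_j\geq 0$, are the distinct
eigenvalues of $\Delta_Y$. Let $\hat Z$ be the Riemann surface of the
functions $r_j=(\lambda-\nu_j^2)^{1/2}$, $j\geq1$, where
$\lambda:\hat Z\to\mathbb C$ is the projection. The physical sheet is the
copy of $\mathbb C\setminus[\nu_1^2,\infty)$ on which all $\Im r_j$ are
positive. The resolvent $R=(P-\lambda)^{-1}$ continues meromorphically from
this sheet to $\hat Z$ as an operator $L^2_{\comp}(X)\to L^2_{\loc}(X)$
(\cite{gui,mel}). Its poles, including those at eigenvalues and at
ramification points, are the resonances. As in \cite{ch}, the multiplicity
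of a pole is the dimension of the image of the singular part of $R$, that
is, of the span of the ranges of the Laurent coefficients of negative order
in a local coordinate. Resonances and eigenvalues are always counted with
multiplicity.

The separation hypothesis of \cite{ch} is that, for some $\alpha>0$ and all
large $m$,
\begin{equation*}\tag{H1}
\nu_m^2-\nu_{m-1}^2\geq\alpha\nu_m .
\end{equation*}
Our goal is the main theorem of that paper.

\begin{thm}[{\cite[Theorem 1.1]{ch}}]\label{thm:main}
Suppose that (H1) holds and that $\beta<1$. As $m\to\infty$, the components
of $\{z\in\hat Z:|r_m(z)|<\beta\sqrt{\alpha\nu_m}\}$ which meet the physical
sheet contain $\mco(m^{n-1})$ resonances.
\end{thm}

The exponent cannot be lowered, by the examples of \cite{chzw,par}. We
deduce Theorem \ref{thm:main} from an inequality which holds without (H1)
and has an absolute constant. Take $X_0$ so large that the product structure
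extends to a collar $[-\pi/2,0]\times Y\subset X_0$ on which $V=0$. Let
$P_0$ be $P$ on $X_0$, with the Dirichlet condition at $t=0$. Write $N_0(I)$
for the number of eigenvalues of $P_0$ in an interval $I$, and
$N_Y(\Lambda)$ for the number of eigenvalues of $\Delta_Y$ not exceeding
$\Lambda$.

\begin{thm}\label{thm:local}
Let $m\geq2$, let
$0<\delta\leq\min(\nu_m^2-\nu_{m-1}^2,\ \nu_{m+1}^2-\nu_m^2)$, and set
$\Lambda=\nu_m^2+5\delta+1$. The resonances $z_k$ in the components of
$\{z\in\hat Z:|r_m(z)|<\sqrt\delta\}$ which meet the physical sheet satisfy
\begin{equation}\label{eq:local}
\sum_k\Big(1-\frac{|r_m(z_k)|}{\sqrt\delta}\Big)\leq
26\,\Big(N_0\big([\nu_m^2-5\delta,\Lambda]\big)+N_Y(\Lambda)\Big).
\end{equation}
\end{thm}

The proof in \cite[Section 4]{ch} adapts the Fredholm determinant method of
Melrose \cite{mel84}, Zworski \cite{zw} and Vodev \cite{vod}. For each $m$
it builds a parametrix from interior and exterior resolvents and slowly
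varying cutoffs, and estimates the error terms, first at a base point and
then on a disk. The determinant is bounded by summing $|\Im r_j|$ over the
channels, weighted by the multiplicities of the thresholds. Here there is no
parametrix and no such summation. Their place is taken by one inequality for
square roots (Lemma \ref{l:key}) and the min-max principle (Lemma
\ref{l:count}), and our determinant is that of a matrix of norm at most $3$.
We keep from \cite{ch} the local coordinate $r_m$, the use of Jensen's
formula with a base point on the physical sheet, and the idea of splitting
off $\mco(m^{n-1})$ states with energy near $\nu_m^2$. Both proofs use Weyl's
law with sharp remainder for compact manifolds. Apart from that law, we need
only textbook results.

Several of the tools are well known. The reduction to the compact part is
the usual Dirichlet-to-Neumann reduction. For waveguides see Levitin and
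Marletta \cite{lm}, who also bound the number of eigenvalues by a difference
of Neumann and Dirichlet counting functions. Opening a spectral gap with an
operator of finite rank and estimating the resulting determinant is the
``artificial lacuna'' method of Markus and Matsaev \cite{mm}; see also
\cite{shk}. Our inner product is similar in spirit to the customary
normalization of an operator-valued Herglotz function by its imaginary part
at one point. What this note adds is the observation that this inner product
makes the Markus--Matsaev argument applicable, with constants independent of
$m$ and of $X$.

Edward \cite{edw} independently obtained a bound of the same kind as Theorem
\ref{thm:main}, with a larger exponent, for planar waveguides. For
potentials on $\mathbb R\times Y$ there are finer results, see
\cite[Theorem 1.2]{ch} and \cite{ch2}. We do not treat these, nor the
estimate on a fixed sheet in \cite[Theorem 1.3]{ch}.

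\section{Preliminaries}

Let $\mch\subset H^1(X_0)$ consist of the restrictions to $X_0$ of functions
in the form domain of $P$. For $u,v\in\mch$ put
$$q(u,v)=\int_{X_0}\big(\nabla u\cdot\nabla\bar v+Vu\bar v\big).$$
We abbreviate $q(u,u)$ to $q(u)$, and likewise for other forms. Let
$u_j\in L^2(Y)$ be the projection of $u|_{t=0}$ onto the eigenspace of
$\Delta_Y$ with eigenvalue $\nu_j^2$. The symbols $(u,v)$ and $\|u\|$ refer
to $L^2(X_0)$, while $(u_j,v_j)$ and $\|u_j\|$ refer to $L^2(Y)$. The
operator $P_0$ is defined by $q$ on $\mch_0=\{u\in\mch:u|_{t=0}=0\}$.
Applying the inequality
$\kappa|g(0)|^2\leq C\int_{-\pi/2}^0(|g'|^2+\kappa^2|g|^2)\,dt$,
$\kappa\geq1$, to each mode on the collar gives
\begin{equation}\label{eq:trace}
\sum_j(1+\nu_j)\|u_j\|^2\leq C\|u\|^2_{H^1(X_0)}.
\end{equation}

Until Section \ref{s:main}, we fix $m$, $\delta$ and $\Lambda$ as in Theorem
\ref{thm:local}. The part of the physical sheet with $|r_m|<\sqrt\delta$
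consists of two half-disks, so there are two components to consider. The
symmetry $r_j\mapsto-\bar r_j$ of $\hat Z$ interchanges them and replaces
the kernel of $R$ by its complex conjugate. It therefore suffices to treat
the one containing the upper half-disk. This component is parametrized by
$\zeta\in\Disk=\{|\zeta|<1\}$, with
$$\lambda=\nu_m^2+\delta\zeta^2,\qquad
r_j=\begin{cases}
(\lambda-\nu_j^2)^{1/2}, & j<m,\\
\sqrt\delta\,\zeta, & j=m,\\
i(\nu_j^2-\lambda)^{1/2}, & j>m.
\end{cases}$$
The radicands have positive real part, and we take principal square roots.
In particular, for each $j\neq m$ the values of $r_j$ lie in a sector of
opening $\pi/2$ with vertex at $0$. The quadrant $0<\arg\zeta<\pi/2$ lies on
the physical sheet.

Let $R_Y(\zeta)$ be the Dirichlet resolvent on $[0,\infty)\times Y$,
extended by zero to $X$. On the $j$th mode its kernel is
$\frac{i}{2r_j}\big(e^{ir_j|t-t'|}-e^{ir_j(t+t')}\big)$, so
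$R_Y:L^2_{\comp}\to L^2_{\loc}$ is holomorphic on $\Disk$.

\section{The Boundary Form and Poles of the Resolvent}

Outgoing solutions satisfy $\partial_t=ir_j$ on the $j$th mode at $t=0$. The
form on $\mch$ which corresponds to this boundary condition is
$$Q_\zeta(u,v)=q(u,v)-\lambda(\zeta)(u,v)-i\sum_jr_j(\zeta)(u_j,v_j).$$
The series converges by \eqref{eq:trace}.

\subsection{The Inner Product}

Take $\zeta_0=\frac12e^{i\pi/4}$, so that
$\lambda(\zeta_0)=\nu_m^2+i\delta/4$, and write $r_j(\zeta_0)=x_j+iy_j$.
Then $x_j,y_j>0$, and squaring gives
\begin{equation}\label{eq:xy}
8x_jy_j=\delta,\qquad y_j^2-x_j^2=\nu_j^2-\nu_m^2 .
\end{equation}
We have $Q_{\zeta_0}=a-ib$, where $a$ and $b$ are the symmetric forms
$$a(u)=q(u)-\nu_m^2\|u\|^2+\sum_jy_j\|u_j\|^2,\qquad
b(u)=\frac\delta4\|u\|^2+\sum_jx_j\|u_j\|^2 .$$
The form $b$ is positive definite. Let $\mck$ be the completion of $\mch$
with respect to the inner product $b$. By \eqref{eq:trace}, $a(u)+Cb(u)$ is
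comparable to $\|u\|_{H^1}^2$ when $C$ is large. (The constants here may
depend on $m$ and $\delta$; they play no role.) Hence $a$ is a densely
defined, closed, semibounded form in $\mck$. Let $A$ be the associated
self-adjoint operator \cite[Section VI.2]{kato}.

\begin{lemma}\label{l:key}
There is a holomorphic family $B(\zeta)$, $\zeta\in\Disk$, of operators on
$\mck$ with $\|B(\zeta)\|\leq10$, $B(\zeta_0)=0$, and
$$Q_\zeta(u,v)=a(u,v)-ib(u,v)+b(B(\zeta)u,v),\qquad u,v\in\mch .$$
\end{lemma}

\begin{proof}
We compare the coefficients of $Q_\zeta-Q_{\zeta_0}$ with those of $b$.
First, $|\lambda(\zeta)-\lambda(\zeta_0)|\leq5\delta/4$. If $j\neq m$, the
angle between $r_j(\zeta)$ and $r_j(\zeta_0)$ is at most $\pi/2$, so their
sum has modulus at least $|r_j(\zeta_0)|\geq y_j$. By \eqref{eq:xy},
$$|r_j(\zeta)-r_j(\zeta_0)|
=\frac{|\lambda(\zeta)-\lambda(\zeta_0)|}{|r_j(\zeta)+r_j(\zeta_0)|}
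\leq\frac{5\delta}{4y_j}=10x_j .$$
If $j=m$, the left side is at most $\frac32\sqrt\delta=3\sqrt2\,x_m$. The
Cauchy--Schwarz inequality now gives
$|(Q_\zeta-Q_{\zeta_0})(u,v)|\leq10\,b(u)^{1/2}b(v)^{1/2}$, which defines
$B(\zeta)$. The family is holomorphic because it is bounded and
$Q_\zeta(u,v)$ is holomorphic for $u,v\in\mch$.
\end{proof}

\subsection{A Formula for the Resolvent}

For $u\in\mch$, let $U_\zeta u$ be the function on $X$ which equals $u$ on
$X_0$ and $\sum_je^{ir_j(\zeta)t}u_j$ on the ends. As $j\to\infty$ we have,
uniformly in $\zeta$,
$$\int_0^\infty|e^{ir_jt}|^2\,dt=\frac1{2\Im r_j}\sim\frac1{2\nu_j},
\qquad x_j=\frac{\delta}{8y_j}\sim\frac\delta{8\nu_j}.$$
So $U_\zeta$ extends to a holomorphic family of continuous maps
$\mck\to L^2_{\loc}(X)$. Its transpose $F_\zeta:L^2_{\comp}(X)\to\mck$,
defined by
$$b(F_\zeta f,v)=\int_Xf\,U_\zeta\bar v,\qquad v\in\mch,$$
is also holomorphic. Put $T(\zeta)=A-i+B(\zeta)$, with the domain of $A$.

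\begin{prop}\label{p:resolvent}
If $0<\arg\zeta<\pi/2$ and $T(\zeta)$ is invertible, then
$$R(\zeta)=R_Y(\zeta)+U_\zeta T(\zeta)^{-1}F_\zeta .$$
\end{prop}

\begin{proof}
Let $f\in L^2_{\comp}(X)$, $g=R(\zeta)f$, and $u=g|_{X_0}$. On the ends,
$g-R_Y(\zeta)f$ is a square integrable solution of the homogeneous equation
with the same trace as $u$. Separating variables, we find
$g=R_Y(\zeta)f+U_\zeta u$.

For $v\in\mch$, the function $\phi=U_\zeta\bar v$ is in the form domain of
$P$, by \eqref{eq:trace} and because all $\Im r_j>0$. Hence
$$\int_X\big(\nabla g\cdot\nabla\phi+(V-\lambda)g\phi\big)=\int_Xf\phi .$$
Since $(\Delta-\lambda)\phi=0$ on the ends, integration by parts in each
mode shows that the ends contribute $-i\sum_jr_j(u_j,v_j)$ to the left side.
Thus $Q_\zeta(u,v)=b(F_\zeta f,v)$ for all $v\in\mch$. By Lemma \ref{l:key}
and the definition of $A$, this says that $u$ is in the domain of $A$ and
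$T(\zeta)u=F_\zeta f$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

Since $\|B(\zeta)\|\leq 10$, only the spectrum of $A$ near $0$ can produce
poles. Let $\Pi=\one_{[-20,20]}(A)$ and $d=\rank\Pi$.

\begin{lemma}\label{l:count}
We have $d\leq N_0\big([\nu_m^2-5\delta,\Lambda]\big)+N_Y(\Lambda)$.
\end{lemma}

\begin{proof}
On $\mch_0$ we have $a(u)+20b(u)=q(u)-(\nu_m^2-5\delta)\|u\|^2$. By the
min-max principle,
\begin{equation}\label{eq:lower}
\rank\one_{(-\infty,-20)}(A)\geq N_0\big((-\infty,\nu_m^2-5\delta)\big).
\end{equation}

For a bound in the other direction, suppose that $u\in\mch$ and that
$u_j=0$ whenever $\nu_j^2\leq\Lambda$. These are $N_Y(\Lambda)$ linear
conditions. For the remaining $j$, \eqref{eq:xy} gives
$y_j^2>5\delta=40x_jy_j$, so $y_j>20x_j$. Therefore
$$a(u)-20b(u)\geq q(u)-(\Lambda-1)\|u\|^2 .$$
On the collar write $u=u_\flat+u_\sharp$, where $u_\flat$ contains the modes
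with $\nu_j^2\leq\Lambda$ and $u_\sharp$ the others, and set
$$v=u_\flat-(\sin t)\,u_\sharp,\qquad w=(\cos t)\,u_\sharp,\qquad
-\pi/2\leq t\leq0 .$$
On the rest of $X_0$ set $v=u$ and $w=0$. Then $v\in\mch_0$ and $w\in\mch$.
From $\sin^2t+\cos^2t=1$ we obtain the IMS identities (cf.\
\cite[Theorem 3.2]{cfks})
$$\|v\|^2+\|w\|^2=\|u\|^2,\qquad q(v)+q(w)=q(u)+\|u_\sharp\|^2 ,$$
the last norm being taken over the collar. As $\|u_\sharp\|\leq\|u\|$, it
follows that
$$a(u)-20b(u)\geq\big(q(v)-\Lambda\|v\|^2\big)
+\big(q(w)-\Lambda\|w\|^2\big).$$
The second term on the right is positive unless $w=0$, because $w$ contains
only modes with $\nu_j^2>\Lambda$. Now require also that $v$ be orthogonal
to the eigenfunctions of $P_0$ with eigenvalue at most $\Lambda$. Then the
first term is positive unless $v=0$. Thus $a-20b$ is positive definite on a
subspace of $\mch$ of codimension at most
$N_0((-\infty,\Lambda])+N_Y(\Lambda)$, and so
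$$\rank\one_{(-\infty,20]}(A)\leq N_0\big((-\infty,\Lambda]\big)
+N_Y(\Lambda).$$
Subtracting \eqref{eq:lower} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The operator $A-i-20i\Pi$ is a function of $A$, and its spectrum lies at
distance at least $20$ from the origin. By Lemma \ref{l:key} and a Neumann
series,
$$S(\zeta)=\big(T(\zeta)-20i\Pi\big)^{-1}$$
is holomorphic on $\Disk$, with $\|S(\zeta)\|\leq1/10$. On the
$d$-dimensional space $\Pi\mck$, let
$$M(\zeta)=I+20i\,\Pi S(\zeta)\Pi,\qquad h(\zeta)=\det M(\zeta).$$
Then $\|M(\zeta)\|\leq3$. Moreover, $M(\zeta_0)=(A-i)(A-21i)^{-1}$ on
$\Pi\mck$, and $|\mu-i|\geq|\mu-21i|/21$ for real $\mu$. Hence
\begin{equation}\label{eq:h}
|h|\leq3^d\ \text{ on }\Disk,\qquad|h(\zeta_0)|\geq21^{-d}.
\end{equation}

Where $h\neq0$, the operator $T=S^{-1}+20i\Pi$ has the inverse
$S-20iS\Pi M^{-1}\Pi S$, as one checks by multiplication. By Proposition
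\ref{p:resolvent} and analytic continuation, we have on all of $\Disk$
\begin{equation}\label{eq:R}
R=R_Y+U_\zeta SF_\zeta-20i\,(U_\zeta S\Pi)\,M^{-1}\,(\Pi SF_\zeta).
\end{equation}
Every factor on the right except $M^{-1}$ is holomorphic.

It follows that the multiplicity of a resonance $\zeta_1$ is at most the
order of vanishing of $h$ at $\zeta_1$. Indeed, the Smith normal form over
the ring of holomorphic germs at $\zeta_1$ \cite[Section 3.7]{jac} gives
$$M=M_1\diag\big((\zeta-\zeta_1)^{k_1},\dots,(\zeta-\zeta_1)^{k_d}\big)M_2,$$
where $k_l\geq0$ and $M_1^{\pm1}$, $M_2^{\pm1}$ are holomorphic near
$\zeta_1$. The order of vanishing of $h$ is $\sum k_l$. By \eqref{eq:R}, the
singular part of $Rf$ is that of
$\sum_l(\zeta-\zeta_1)^{-k_l}c_l(\zeta;f)\psi_l(\zeta)$, with holomorphic
scalars $c_l$ and holomorphic $L^2_{\loc}$-valued functions $\psi_l$ which
do not depend on $f$. Its coefficients lie in the span of the first $k_l$
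Taylor coefficients of $\psi_l$, $l=1,\dots,d$, a space of dimension at most
$\sum k_l$. This applies also at the ramification point $\zeta_1=0$.

Finally, let $\varphi(\zeta)=(\zeta-\zeta_0)/(1-\bar\zeta_0\zeta)$. Since
$|\varphi(\zeta)|\leq(1+2|\zeta|)/(2+|\zeta|)$, we have
$-\log|\varphi(\zeta)|\geq1-|\varphi(\zeta)|\geq(1-|\zeta|)/3$. Jensen's
formula for $h\circ\varphi^{-1}$ and \eqref{eq:h} show that the zeros
$\zeta_k$ of $h$, repeated according to their order, satisfy
$$\sum_k(1-|\zeta_k|)\leq3\sum_k\log\frac1{|\varphi(\zeta_k)|}
\leq3\log\frac{\sup|h|}{|h(\zeta_0)|}\leq3d\log63\leq13d .$$
The second component contributes the same amount to \eqref{eq:local} as the
first, and Lemma \ref{l:count} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

It remains to estimate the right side of \eqref{eq:local}. We use Weyl's law
in the following form (\cite{hor} for closed manifolds, and
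\cite{see,pham,sv} when there is a boundary).

\begin{thmempty}[Weyl's law]
Let $W$ be a smooth compact Riemannian manifold of dimension $k\geq1$,
either closed or with smooth boundary and the Dirichlet or Neumann
condition. The number of eigenvalues of $\Delta_W$ not exceeding $s^2$ is
$c_Ws^k+\mco(s^{k-1})$ as $s\to\infty$, where $c_W>0$.
\end{thmempty}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (H1), we may take $\delta=\alpha\nu_m$ in Theorem \ref{thm:local} when
$m$ is large. Weyl's law for $Y$ gives $N_Y(\Lambda)=\mco(\nu_m^{n-1})$. It
also shows that, for a sufficiently large fixed $L$, every interval
$(s,s+L]$ with $s$ large contains some $\nu_j$. Hence $\nu_m=\mco(m)$.

Let $W$ be the double of $X_0$ across $t=0$. Because of the collar, $W$ is a
smooth compact Riemannian manifold, with smooth boundary if any, even when
$X_0$ has corners. Extend $V$ evenly to $W$. The odd extension of an
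eigenfunction of $P_0$ is an eigenfunction of $\Delta_W+V$, and the ordered
eigenvalues of $\Delta_W+V$ differ from those of $\Delta_W$ by at most
$\|V\|_\infty$. So $N_0([\nu_m^2-5\delta,\Lambda])$ is at most the number of
eigenvalues of $\Delta_W$ in $[(\nu_m-C)^2,(\nu_m+C)^2]$, with $C$
independent of $m$. By Weyl's law this number is $\mco(\nu_m^{n-1})$.

The right side of \eqref{eq:local} is therefore $\mco(m^{n-1})$. Each
resonance counted in Theorem \ref{thm:main} contributes at least $1-\beta$
to the left side, so there are $\mco\big(m^{n-1}/(1-\beta)\big)$ of them.
\end{proof}

\end{document}
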